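\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\fsu}{\mathfrak{su}}
\newcommand{\pd}{\partial}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}

\title{Submaximal Symmetry and Isotropy of Generic\\ Second Order Equations in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

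\begin{document}
\maketitle

\begin{abstract}
We classify the scalar second order equations in the plane of generic type, hyperbolic or elliptic, whose contact symmetry algebra has dimension at least eight, and give an explicit normal form for each contact-equivalence class. In the hyperbolic case only the nine-dimensional classification was complete. The eight-dimensional list contains equations with symmetry algebra $\fsl(3,\R)$ or $\fsu(1,2)$, and a family of deformations of $z_{xx}(z_{yy})^3=-1$, none of which occurs among the structures of Vranceanu and The. More generally, we determine all generic equations whose symmetry algebra has nontrivial isotropy at a regular point.
\end{abstract}

\section{Introduction}

This paper determines the most symmetric scalar second order partial differential equations in two independent variables that are of \emph{generic type}. A hyperbolic equation is of Monge--Amp\`ere, Goursat or generic type according as both, one or neither of two relative contact invariants vanish \cite{GK,The08}. For an elliptic equation these invariants are complex conjugate, and we again call the equation generic when they are nonzero.

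Building on work of Vranceanu \cite{Vr}, The \cite{The08} proved that a generic hyperbolic equation has at most a nine-dimensional contact symmetry algebra, and he found normal forms for all equations attaining this bound. He also listed abstract structure equations with eight- and seven-dimensional symmetry. That list assumes that the structure group retains a certain scaling subgroup and that two torsion functions are constant. In \cite[Section~8]{The08} he asked for normal forms of these structures, and whether other reductions of the structure group occur.

We obtain a complete classification in dimension eight, with no assumption on the structure group or the torsion, and we treat elliptic equations at the same time. Write $(p,q,r,s,t)=(z_x,z_y,z_{xx},z_{xy},z_{yy})$, and call an equation \emph{Hessian} if it has the form $F(r,s,t)=0$. Put
\begin{equation}\label{Phi}
P=2s-t^2,\qquad Q=3r-6st+2t^3,\qquad \Phi_{\varsigma,\gamma}(r,s,t)=Q-2\gamma(\varsigma P)^{3/2}\quad(\varsigma P>0),
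\end{equation}
where $\varsigma=\pm1$, $\gamma\ge0$ and $(\varsigma,\gamma)\ne(-1,1)$. For $\delta=\pm1$ let $\xi=p-y$, $\eta=q+x$, $\rho=\xi^2-\delta\eta^2$, and on the set $\rho>0$ define
\begin{equation}\label{RST}
\begin{gathered}
R=\frac{\delta}{3\rho}\big(\xi^2r-2\delta\xi\eta s+\eta^2t\big),\qquad
T=\frac{\delta}{3\rho}\big(\eta^2r-2\xi\eta s+\xi^2t\big),\\
S=\frac{\delta}{3\rho}\big(-\xi\eta r+(\xi^2+\delta\eta^2)s-\delta\xi\eta t\big)-\frac\delta6 .
\end{gathered}
\end{equation}
Our first main result, Theorem~\ref{main}, is that \emph{every generic equation has at most a nine-dimensional symmetry algebra, and if the dimension is at least eight then the equation is contact-equivalent to exactly one entry of Table~\ref{tab}}. This holds at every point, in the smooth category.

\begin{table}[ht]\centering\small
\caption{Generic equations with at least eight symmetries. An entry is hyperbolic unless the last column says that it is elliptic.}\label{tab}
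\medskip
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|l|l|l|}\hline
&dim&Equation&Parameters and domain&Elliptic iff\\ \hline\hline
A1&9&$rt^3=\pm1$&&sign $+$\\
A2&9&$\Phi_{\varsigma,\gamma}(r,s,t)=0$&as in \eqref{Phi}&$\varsigma=-1$, $\gamma<1$\\ \hline
B1&8&$r=\pm t^k/k$ \ ($r=\pm\log t$ if $k=0$)&$-1\le k<1$, $k\ne-\frac13$; $t>0$&sign $-$\\
B2&8&$\log|r-t+2is|=k\arg(r-t+2is)$&$k\ge0$&never\\
B3&8&$rt=cs^2$&$c\ge\frac12$, $c\ne1$; $s\ne0$&$c<1$\\
B4&8&$(r-t)^2+4s^2=c(r+t)^2$&$c>0$, $c\ne1$; $r+t\neq0$&$c>1$\\
B5&8&$(r-t)^2+4s^2=c(1+rt-s^2)^2$&$c>0$&never\\
B6&8&$r(1+t^2)=s^2(t+c)$&$c\ge0$; $s\ne0$&never\\ \hline
C1&8&$r\,(t+b(y)z)^3=\pm1$&$b=1,-1$ or $c/y^2$, $c\ne0$; $y>0$&sign $+$\\
C2&8&$\Phi_{\varsigma,\gamma}(R,S,T)=0$&as in \eqref{Phi}, \eqref{RST}&$\varsigma=-1$, $\gamma<1$\\ \hline
\end{tabular}
\end{table}

The hyperbolic equations A1 and A2 are those of \cite{The08}. The hyperbolic equations B1--B6 are normal forms for the eight-dimensional structures listed there. The families C1 and C2 have no scaling symmetry in their isotropy, so other reductions of the structure group do occur. The symmetry algebra of C2 is $\fsl(3,\R)$ if $\delta=1$ and $\fsu(1,2)$ if $\delta=-1$.

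Our second main result, Theorem~\ref{iso}, finds all such reductions, whatever the dimension of the symmetry algebra. \emph{At a regular point, the symmetry algebra has nontrivial isotropy if and only if the equation is equivalent to a Hessian equation, to C2, or to
\[
z_{xx}\big(z_{yy}+b(y)z\big)^3=\pm1
\]
for some function $b$.} Regular points form a dense open set.

Several earlier works are close to parts of the argument. We study an equation through its fibres, which are surfaces in a Lagrangian Grassmannian, as in \cite{The10}; some equations of type B appear there as examples. The homogeneous surfaces of Section~\ref{sec:hess} are orbits of cohomogeneity one actions on the Einstein universe, a subject treated in \cite{HA}. Manno, Nurowski and Sagerschnig \cite{MNS} found that the submaximally symmetric marked contact twisted cubic structures have symmetry $\fsl(3,\R)$ or $\fsu(1,2)$. These structures underlie the equations C2, and the case $\alpha=1$ of Lemma~\ref{def} parallels their result. For $\delta=-1$, C2 is an equation for surfaces in the CR sphere, and $P$ and $Q$ play the role of the densities of Cheng's two invariant area elements (see \cite{CYZ}). The passage from a symmetry algebra to its associated graded algebra follows Tanaka \cite{Tan}; compare \cite{KT}.

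Section~\ref{sec:fib} fixes notation. Section~\ref{sec:nine} proves the nine-dimensional bound by an argument valid for both types, and Section~\ref{sec:hess} classifies the Hessian equations with transitive symmetry. The two main theorems are proved in Sections~\ref{sec:sub} and~\ref{sec:iso}. Three calculations are placed in appendices. All objects are smooth germs, and angle brackets denote linear span.

\section{Contact-equivalence and the fibres of an equation}\label{sec:fib}

Let $J^1$ have coordinates $(x,y,z,p,q)$, origin $o$ and contact form $\theta=dz-p\,dx-q\,dy$. Let $V=\ker\theta_o$, with symplectic form $\sigma=dx\wedge dp+dy\wedge dq$. The fibre of $J^2\to J^1$ over $o$ is the Lagrangian Grassmannian $LG(V)$. The coordinates $(r,s,t)$ form a chart on it, the corresponding plane being spanned by
\[
D_x=\pd_x+p\pd_z+r\pd_p+s\pd_q,\qquad D_y=\pd_y+q\pd_z+s\pd_p+t\pd_q .
\]
The group $CSp(V)$ preserves the conformal structure $[dr\,dt-ds^2]$. The complement of the chart is the light cone of $\langle\pd_p,\pd_q\rangle$.

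An \emph{equation} is a germ $\Sigma=\{F=0\}\subset J^2$ at a point $L_0\in LG(V)$, with $(F_r,F_s,F_t)\ne0$. Its \emph{symmetry algebra} $\sym(\Sigma)$ consists of the germs of contact vector fields on $J^1$ whose prolongations are tangent to $\Sigma$. This agrees with the internal notion used in \cite{The08}, by \cite{AKO} and B\"acklund's theorem. The \emph{isotropy} consists of the symmetries whose prolongations vanish at $L_0$.

The \emph{fibre} of $\Sigma$ is the surface germ $M=\Sigma\cap LG(V)$, and the \emph{frozen equation} $\Sigma^0$ is the Hessian equation $F(o,r,s,t)=0$. The class of $M$ under $CSp(V)$ is a contact invariant. Every element of $CSp(V)$ is induced by a contact transformation that is linear in $(x,y,p,q)$ and in $\tilde z=z-\frac12(xp+yq)$, and such transformations preserve the class of Hessian equations. Thus two Hessian equations are equivalent exactly when their fibres are.

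The equation is hyperbolic, elliptic or parabolic according as the conformal structure on $M$ is Lorentzian, definite or degenerate. In particular, light cones are parabolic. At $L\in M$ we have $T_LLG(V)=S^2L^*$. In the nonparabolic case the conormal of $M$ is a product $e_1e_2$ of two independent vectors of $L\otimes\C$.

\begin{definition}
A nonparabolic equation, or its fibre, is \emph{generic} if both maps $[e_i]\colon M\to\mathbb P(V\otimes\C)$ have injective complexified differential at $L_0$.
\end{definition}

In the chart, $e_i=D_x+\mu D_y$ with $F_r\mu^2-F_s\mu+F_t=0$, where we allow $\mu=\infty$. The null vector $(\mu^2,-\mu,1)$ is tangent to $M$, and the condition says that $\mu$ has nonzero derivative along it. In the hyperbolic case these two derivatives are nonzero multiples of the invariants $I_1,I_2$ of \cite[Section~3]{The08}, so our definition agrees with the one there. It also follows that \emph{a homogeneous nonparabolic surface is generic unless its complexification is ruled by null lines}.

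From now on $\Sigma$ is generic. Identify $\fsp(V)$ with the quadratic forms on $V$, and let $\h\subset\fsp(V)$ be the subalgebra tangent to $M$. The following lemma is proved in Appendix~\ref{appA}.

\begin{lemma}\label{frame}
No nonzero element of $\h$ vanishes at $L_0$, so $\dim\h\le2$. Moreover, $\h\otimes\C$ does not contain the square of a nonzero linear form.
\end{lemma}

Give $x,y,p,q$ weight $1$, $z$ weight $2$, and $r,s,t$ weight $0$. Let $m_\lambda$ be the corresponding dilations, generated by the contact field
\[
E=x\pd_x+y\pd_y+2z\pd_z+p\pd_p+q\pd_q .
\]
A contact field $X$ is determined by its generating function $\theta(X)$. It is homogeneous of \emph{degree} $k$ if $\theta(X)$ is a homogeneous polynomial of weight $k+2$. The fields of degree $0$ form $\R E\oplus\fsp(V)$. The \emph{leading term} of $X$ is the lowest nonzero homogeneous part of its Taylor series at $o$. For a Lie algebra $\g$ of contact fields, let $\g^k$ consist of the elements with no terms of degree less than $k$, and let $\gr\g=\bigoplus\gr_k\g$ be the graded algebra of leading terms. Thus $\g^0$ is the stabilizer of $o$, and it acts on $V$ and $LG(V)$ through $\gr_0\g$.

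\section{The nine-dimensional bound}\label{sec:nine}

For $\alpha\in\{0,1\}$ let $\fk_\alpha$ be spanned by the prolongations of
\begin{equation}\label{basis}
\begin{gathered}
X_-=\pd_x,\qquad X_0=2x\pd_x+y\pd_y+z\pd_z,\qquad X_+=x^2\pd_x+xy\pd_y+\big(xz-\tfrac\alpha6y^3\big)\pd_z,\\
Y_0=\pd_y,\qquad Y_1=x\pd_y-\tfrac\alpha2y^2\pd_z,\qquad Z_0=\pd_z,\qquad Z_1=x\pd_z,\qquad W=-y\pd_z .
\end{gathered}
\end{equation}
Together with $E$, these span the algebras of \cite[Section~7.3]{The08}. Their degrees, in order, are $-1,0,1,-1,0,-2,-1,-1$. The $X$'s span $\fsl_2=\fsl(2,\R)$, with $[X_0,X_\pm]=\pm2X_\pm$ and $[X_-,X_+]=X_0$. It commutes with $W$. The $Y$'s and the $Z$'s span two standard modules, with $[X_-,Y_1]=Y_0$ and $[X_-,Z_1]=Z_0$. The other nonzero brackets are
\[
[W,Y_i]=Z_i,\qquad [Y_0,Y_1]=\alpha W .
\]
The components of the prolongations along $(\pd_r,\pd_s,\pd_t)$ are
\begin{equation}\label{vert}
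X_0:\ -(3r,2s,t),\qquad Y_1:\ -(2s,t,\alpha),\qquad X_+:\ -x(3r,2s,t)-y(2s,t,\alpha).
\end{equation}
Put $\h_\alpha=\langle X_0-\frac12E,\,Y_1\rangle\subset\fsp(V)$.

Let $\fa=\bigoplus\fa_k$ be the algebra of polynomial symmetries of $\Sigma^0$. It contains the five fields of negative degree, and $\fa_0=\R E\oplus\h$.

\begin{proposition}\label{prol}
We have $\fa_k=0$ for $k\ge2$. Moreover, $\fa_1\ne0$ if and only if $\h$ is conjugate under $CSp(V)$ to $\h_0$ or $\h_1$. If $\h=\h_\alpha$, then $\fa=\fk_\alpha\oplus\R E$.
\end{proposition}

\begin{proof}
Use the coordinates $w=(x,y,p,q)\in V$ and $\tilde z$. The field of degree $-1$ with value $v\in V$ at $o$ is $T_v=\pd_v+\frac12\sigma(w,v)\pd_{\tilde z}$. Bracketing with $T_v$ acts on generating functions as differentiation by $T_v$. A nonzero element of $\fa_1$ has generating function $G=\tilde z\ell(w)+K(w)$, with $\ell$ linear and $K$ cubic, and
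\[
T_vG=\ell(v)\tilde z+A_v,\qquad A_v=\pd_vK+\tfrac12\sigma(\cdot,v)\,\ell .
\]
Since $\theta(E)=2\tilde z$, every $A_v$ lies in $\h$.

Suppose $\ell=0$. Then the partial derivatives of $K$ span at most two dimensions, so $K$ is a binary cubic. The complex span of its partial derivatives contains a nonzero square, contrary to Lemma~\ref{frame}. Hence $G\mapsto\ell$ is injective.

The kernel $\Lambda$ of $v\mapsto A_v$ has dimension at least two. For $v,v'\in\Lambda$,
\begin{equation}\label{ker}
0=2(\pd_{v'}A_v-\pd_vA_{v'})=2\sigma(v',v)\ell+\ell(v')\sigma(\cdot,v)-\ell(v)\sigma(\cdot,v').
\end{equation}
Evaluating at $v$ and $v'$ gives $\sigma(v,v')\ell(v)=\sigma(v,v')\ell(v')=0$. If $\sigma(v,v')\neq0$, then \eqref{ker} forces $\ell=0$. So $\Lambda$ is a Lagrangian plane, and \eqref{ker} now gives $\ell|_\Lambda=0$. We may therefore assume that $\Lambda=\langle\pd_p,\pd_q\rangle$ and $\ell=x$. Since $T_vG=0$ for $v\in\Lambda$,
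\[
G=x(z-xp-yq)+K_0(x,y)
\]
with $K_0$ cubic. Adding a quadratic form $B(x,y)$ to $z$ changes $K_0$ by $\pm xB$. After such a change and a scaling of $z$ we have $K_0=-\frac\alpha6y^3$, so the field is $X_+$. Then $\fa_0$ contains $[X_-,X_+]=X_0$ and $[Y_0,X_+]=Y_1$, and $\h=\h_\alpha$. Conversely, if $\h=\h_\alpha$ then $X_+\in\fa_1$ by \eqref{vert}.

The elements of $\h_\alpha$ acting as the identity on $[\h_\alpha,\h_\alpha]=\R Y_1$ are $X_0-\frac12E+cY_1$. Each has eigenvalues $\pm\frac32,\pm\frac12$ on $V^*$, and $x$ spans the eigenspace for $\frac32$. Thus $\h$ determines the line $\R\ell$, and $\dim\fa_1\le1$.

A field of nonnegative degree commuting with all $T_v$ is zero, so it remains to prove $\fa_2=0$ when $\fa_1=\R X_+$. For $X\in\fa_2$ write $[T_v,X]=\varphi(v)X_+$. We have $[T_v,X_+]=dx(v)X_0+dy(v)Y_1$, and $[T_v,T_{v'}]$ is a fixed multiple of $\sigma(v,v')\pd_z$. By the Jacobi identity, $\varphi\wedge dx$ and $\varphi\wedge dy$ are multiples of $\sigma$. Being decomposable, they vanish. Hence $\varphi=0$ and $X=0$.
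\end{proof}

\begin{theorem}\label{bound}
Let $\g=\sym(\Sigma)$.
\begin{enumerate}
\item[(a)] We have $\gr\g\subset\fa$ and $\dim\g=\dim\gr\g\le9$. In particular, $\sym(\Sigma^0)=\fa$.
\item[(b)] If $E\in\gr\g$, then $\Sigma$ is contact-equivalent to $\Sigma^0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $X\in\g$ have leading term of degree $k$. As $\lambda\to0$, the function $F\circ m_\lambda$ tends to $F(o,r,s,t)$ and $\lambda^{-k}m_\lambda^*X$ tends to the leading term, with all derivatives. So the leading term is tangent to $\Sigma^0$. Appendix~\ref{appB} shows that a symmetry with zero Taylor series vanishes. Now apply Lemma~\ref{frame} and Proposition~\ref{prol}.

(b) We use the deformation argument for Euler-like vector fields \cite{BLM}. Let $\Xi\in\g$ have leading term $E$. Then $\Xi_\lambda=m_\lambda^*\Xi$ and $\Upsilon_\lambda=(\Xi_\lambda-E)/\lambda$ are families of contact fields, smooth for $0\le\lambda\le1$, and $\Xi_0=E$. The field $\Upsilon_\lambda$ has only terms of positive degree, and
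\[
\pd_\lambda\Xi_\lambda=\lambda^{-1}[E,\Xi_\lambda]=-[\Upsilon_\lambda,\Xi_\lambda].
\]
The flow of $\Upsilon_\lambda$ therefore conjugates $\Xi$ to $E$, while fixing $o$ and each point of $LG(V)$. So we may assume that $E$ is a symmetry. Solve the equation for one of $r,s,t$. The right-hand side is annihilated by $E$, so it does not depend on $(x,y,z,p,q)$.
\end{proof}

\section{Hessian equations with transitive symmetry}\label{sec:hess}

By Section~\ref{sec:nine}, a generic Hessian equation has at least eight symmetries exactly when $\dim\h=2$. In that case $M$ is an open piece of an orbit of $\h$. Since light cones are parabolic, $M$ avoids every $\h$-invariant light cone. In particular, it lies in the chart whenever $\h$ preserves $\langle\pd_p,\pd_q\rangle$.

\begin{proposition}\label{hom}
Up to $CSp(V)$, the generic surfaces with $\dim\h=2$ are A1, A2 and B1--B6, and these are pairwise inequivalent. The algebra $\h$ is conjugate to $\h_0$ exactly for A1, and to $\h_1$ exactly for A2.
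\end{proposition}

\begin{proof}
An equivalence of surfaces conjugates their algebras $\h$, so we may proceed by the conjugacy class of $\h$. Suppose first that $\h$ contains a nonzero nilpotent element. Then it contains one, $N$, that spans an ideal: if $\h$ is not abelian, take a generator of $[\h,\h]$. By Lemma~\ref{frame}, $N$ does not have rank one, so its Jordan type is $(4)$ or $(2,2)$.

\smallskip\noindent\emph{Case 1: type $(4)$.}
All such lines $\R N$ are conjugate, so take $N=Y_1$ with $\alpha=1$. Its normalizer is $\langle H,N,N^3\rangle$, where $H=X_0-\frac12E$. Since $N^3$ has rank one, $\h=\langle H+cN^3,N\rangle$. Conjugation by the exponential of a multiple of $N^3$ gives $\h=\h_1$.

By \eqref{vert}, $Y_1$ translates $t$ and preserves $P$ and $Q$, while $X_0$ scales $P,Q$ with weights in the ratio $2:3$. The two-dimensional orbits thus correspond to the curves $\{(\lambda^2P,\lambda^3Q):\lambda>0\}$ with $(P,Q)\ne0$. An element normalizing $\h_1$ can be corrected by $\exp(\R N)$ so as to fix $H$. It is then diagonal, and normalizing $\R N$ means that it acts on the chart by $(r,s,t)\mapsto(\lambda^3r,\lambda^2s,\lambda t)$ with $\lambda\in\R^\times$. Hence $\varsigma=\operatorname{sgn}P$ and $\gamma=|Q|/(2|P|^{3/2})$ are complete invariants of the orbits with $P\ne0$. The orbits with $P=0$ are ruled by null lines in the direction $\pd_r$.

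At $t=0$ the tangent plane is spanned by $(P,0,1)$ and $(Q,P,0)$, with Gram determinant $-\frac14(Q^2+4P^3)$. This gives the types in the table, and shows that $(\varsigma,\gamma)=(-1,1)$ is parabolic. Along a null line with direction $(\mu^2,-\mu,1)$ and parameter $t$, the leading terms of $P$ and $Q$ are $-t^2$ and $2t^3$. Such a line can lie on $Q^2=4\varsigma\gamma^2P^3$ only in the parabolic case. A line in the direction $\pd_r$ cannot lie on it when $P\neq0$. So the surfaces A2 are generic.

\smallskip\noindent\emph{Case 2: type $(2,2)$.}
The kernel of $N$ is Lagrangian, and we may take $N=xy$ or $N=x^2+y^2$. Then $N$ acts as a translation along $\pd_s$ or along $\pd_r+\pd_t$, and its normalizer acts on the chart by similarities. So $M$ is a cylinder over an orbit of a one-parameter group of similarities, either of the Lorentzian plane $(r,t)$ or of the Euclidean plane $(r-t,2s)$. A cylinder over a straight line is not generic. A cylinder over any other such orbit is nonparabolic and contains no null line, so it is generic.

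In the Lorentzian plane the group is generated by $(ar+b)\pd_r+(a't+b')\pd_t$. Up to translations and interchange of $r$ and $t$, its curved orbits are $|r|=C|t|^k$ with $k\ne0,1$, and $r=C\log|t|$. The interchange replaces $k$ by $1/k$. Scalings then give the normal forms B1, with $k=-\frac13$ allowed for the moment. In the Euclidean plane the curved orbits are circles and logarithmic spirals, which gives B2. In each case the nilpotent elements of $\h$ form the line $\R N$. An equivalence therefore induces a similarity of the plane curves, and so the listed cylinders are inequivalent.

The value $k=-\frac13$ is A1, with $r$ and $t$ interchanged. The Amp\`ere transformation
\begin{equation}\label{amp}
(x,y,z,p,q)\mapsto(x,q,z-qy,p,-y)
\end{equation}
takes $\h_0$ to the algebra $\langle3r\pd_r+s\pd_s-t\pd_t,\ \pd_s\rangle$, whose nonparabolic orbits are $rt^3=\text{const}\neq0$. So A1 is exactly the case $\h=\h_0$.

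\smallskip\noindent\emph{Case 3: no nonzero nilpotent elements.}
Now $\h$ is abelian, and taking semisimple parts maps it isomorphically onto a Cartan subalgebra. The nilpotent parts commute with this subalgebra and therefore vanish. So $\h$ is a Cartan subalgebra.

Put $\Delta=rt-s^2$. The Pl\"ucker coordinates $[1:r:s:t:\Delta]$ identify $LG(V)$ with the null quadric of $\R^{3,2}$, on which $CSp(V)$ acts through all of $O(3,2)/\{\pm1\}$. There are four conjugacy classes of Cartan subalgebras \cite{Sug}. Each fixes a nonnull vector, with corresponding coordinate $w$. The first three act by rotations or boosts in two orthogonal planes. The fourth acts on two complex coordinates by $(\zeta_1,\zeta_2)\mapsto(\lambda\zeta_1,\lambda^{-1}\zeta_2)$. Representatives have the following invariants, written in the chart:
\[
\begin{array}{c|c|l}
&w&\text{invariant quadratic forms on }w^\perp\\ \hline
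\text{B3}&s&-rt\ \text{ and }\ \Delta\\
\text{B4}&r+t&(r-t)^2+4s^2\ \text{ and }\ 4\Delta\\
\text{B5}&1+\Delta&(r-t)^2+4s^2\ \text{ and }\ -(1-\Delta)^2-(r+t)^2\\
\text{B6}&s&\text{real and imaginary parts of }\zeta_1\zeta_2=(1+it)(\Delta+ir)
\end{array}
\]
Hyperplane sections of the quadric are not generic, so we may move $L_0$ along $M$ to a point of the chart with $w\ne0$. The ratios of these forms to $w^2$ are constant on $M$. This gives the equations B3--B6 with $c\in\R$. The values $c=0,1$ in B3 and $c=1$ in B4 give light cones, and $c\le0$ in B4 or B5 gives no surface. For the other values, the level set is a product of two circles or hyperbolas, or a copy of $\C^\times$. Its components are permuted by sign changes in the two planes.

An orthogonal map normalizing $\h$ preserves $w^2$ and both quadratic forms, with two exceptions. For B3 it may interchange the forms, so that $c\mapsto1-c$. For B6 it may conjugate $\zeta_1\zeta_2$, so that $c\mapsto-c$. Both possibilities occur, and this gives the ranges in the table.

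The discriminant $F_rF_t-\frac14F_s^2$ equals $c(1-c)s^2$ for B3 and $-(1+c^2)s^2$ for B6. The cone B4 has timelike generators exactly when $c<1$, and B5 contains a timelike circle. This gives the types. Finally, over $\C$ all these surfaces are equivalent to cones $rt=cs^2$ with $c\ne0,1$. The only lines on such a cone are its generators, and these are not null where $s\ne0$. So B3--B6 are generic.
\end{proof}

\section{The submaximally symmetric case}\label{sec:sub}

We now consider equations without a scaling symmetry. The next lemma describes the filtered algebras whose graded algebra is $\fk_\alpha$.

\begin{lemma}\label{def}
Let $\g$ be an eight-dimensional Lie algebra of contact fields with $\gr\g=\fk_\alpha$. Then $\g$ has a basis $\hat X_-,\dots,\hat W$, with leading terms \eqref{basis}, whose structure constants depend only on $\alpha$ and on two real numbers $\tau,\kappa$ with $\alpha\tau=0$. These are defined by
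\[
[\hat W,\hat Y_i]=\hat Z_i,\qquad[\hat W,\hat Z_i]=\tau\hat Z_i+\kappa\hat Y_i .
\]
The $\hat X$'s span a copy of $\fsl_2$ commuting with $\hat W$. If $\alpha=0$, the $\hat Y_i,\hat Z_i$ span an abelian ideal. If $\tau=\kappa=0$, the structure constants are those of $\fk_\alpha$.
\end{lemma}

\begin{proof}
Choose $\hat X_0\in\g$ with leading term $X_0$. Then $\ad\hat X_0$ preserves the filtration and induces $\ad X_0$ on $\gr\g$. Its generalized eigenspaces $\g(k)$, for $k=-2,\dots,2$, have dimensions $1,2,2,2,1$, and $\gr\g(k)$ is the $k$-eigenspace of $\ad X_0$. Choose $\hat X_\pm\in\g(\pm2)$ with leading terms $X_\pm$. The bracket $[\hat X_-,\hat X_+]$ lies in $\g(0)\cap\g^0=\R\hat X_0$ and has leading term $X_0$, so it equals $\hat X_0$. Thus the $\hat X$'s span $\fsl_2$, and as a module
\[
\g=\fsl_2\oplus\R\hat W\oplus(\R^2\otimes U),\qquad\dim U=2 .
\]
Normalize $\hat W$ to have leading term $W$. Choose $\hat Y_1\in\g(1)\cap\g^0$ with leading term $Y_1$, and put $\hat Y_0=[\hat X_-,\hat Y_1]$ and $\hat Z_i=[\hat W,\hat Y_i]$. These have the required leading terms.

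Write $\hat Y_i=v_i\otimes u_1$ and $\hat Z_i=v_i\otimes u_2$, and let $\omega$ be the area form on $\R^2$ with $\omega(v_0,v_1)=1$. The map $\ad\hat W$ acts on $\R^2\otimes U$ through an endomorphism $D$ of $U$, with $Du_1=u_2$ and $Du_2=\tau u_2+\kappa u_1$. Identify $\fsl_2$ with $S^2\R^2$ by $(vv')v''=\omega(v,v'')v'+\omega(v',v'')v$. By equivariance,
\[
[v\otimes u,\,v'\otimes u']=a(u,u')\,vv'+\omega(v,v')\,\beta(u,u')\,\hat W,
\]
with $a$ skew and $\beta$ symmetric. Comparing leading terms gives $\beta(u_1,u_1)=\alpha$.

Since $\ad\hat W$ is a derivation, $\beta(Du,u')+\beta(u,Du')=0$. Hence $\beta(u_1,u_2)=0$ and $\beta(u_2,u_2)=-\alpha\kappa$. The Jacobi identity for $v_0\otimes u$, $v_0\otimes u'$, $v_1\otimes u''$ reads
\[
2a(u,u')u''-a(u',u'')u-a(u'',u)u'+\beta(u',u'')Du-\beta(u,u'')Du'=0 .
\]
The cyclic sum of $a(u,u')u''$ vanishes because $\dim U=2$. Therefore
\begin{equation}\label{jac}
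3a(u,u')u''=\beta(u,u'')Du'-\beta(u',u'')Du .
\end{equation}
Taking $(u,u',u'')=(u_1,u_2,u_1)$ gives $\alpha\tau=0$ and $3a(u_1,u_2)=\alpha\kappa$. All brackets are now determined, and the remaining assertions can be read off.
\end{proof}

\begin{corollary}\label{uniq}
Suppose $\h=\h_\alpha$, and that $\sym(\Sigma)$ has a subalgebra $\g$ with $\gr\g=\fk_\alpha$. Then $\Sigma$ is determined up to contact equivalence by $M$ and by the class of $(\tau,\kappa)$ under $(\tau,\kappa)\sim(\lambda\tau,\lambda^2\kappa)$, $\lambda\in\R^\times$.
\end{corollary}

\begin{proof}
The dilations $m_\lambda$, $\lambda\in\R^\times$, fix $M$ and rescale $\hat W$, so they realize the stated rescalings. Consider two equations with the same $M$ and the same $(\tau,\kappa)$. Matching their bases gives an isomorphism of filtered Lie algebras. Both algebras are transitive on $J^1$, so by Lie's theorem the isomorphism is induced by a local diffeomorphism fixing $o$. Its differential is the identity on $V=\g^{-1}/\g^0$. By transitivity it is a contact transformation, and it fixes $L_0$. Since $\g^0$ is transitive on $M$, each equation is the orbit of $L_0$. Hence the equations correspond.
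\end{proof}

The next lemma is proved in Appendix~\ref{appC}.

\begin{lemma}\label{simple}
The fibres of C2 are equivalent to the surface A2 with the same $(\varsigma,\gamma)$. The equation C2 is invariant under $\fsl(3,\R)$ if $\delta=1$, and under $\fsu(1,2)$ if $\delta=-1$.
\end{lemma}

\begin{theorem}\label{main}
Let $\Sigma$ be a generic equation, hyperbolic or elliptic. Then $\dim\sym(\Sigma)\le9$. If $\dim\sym(\Sigma)\ge8$, then $\sym(\Sigma)$ is transitive on $\Sigma$, and $\Sigma$ is contact-equivalent to exactly one equation in Table~\ref{tab}. Conversely, each equation in the table is generic and has a symmetry algebra of the stated dimension.
\end{theorem}

\begin{proof}
The bound is Theorem~\ref{bound}(a). Let $\g=\sym(\Sigma)$ have dimension at least eight. If $E\in\gr\g$, then $\Sigma$ is Hessian by Theorem~\ref{bound}(b). Propositions~\ref{prol} and~\ref{hom} then give the entries A and B, with their dimensions.

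Suppose $E\notin\gr\g$. Then $\dim\fa=9$ and $\dim\g=8$, and we may assume $\fa=\fk_\alpha\oplus\R E$. The graded subalgebra $\gr\g$ contains $\fa_k$ for all $k\ne0$, and hence also $[\fa_{-1},\fa_1]=\langle X_0,Y_1\rangle$. So $\gr\g=\fk_\alpha$, the algebra $\g$ is transitive, and Corollary~\ref{uniq} applies.

\smallskip\noindent\emph{The case $\alpha=1$.}
Here $\tau=0$, and we may take $\kappa\in\{0,1,-1\}$. If $\kappa=0$ then $\Sigma$ is equivalent to $\Sigma^0$, which has nine symmetries. So each fibre A2 supports at most two classes of equations with eight symmetries.

By Lemma~\ref{simple}, the two equations C2 with this fibre have simple eight-dimensional algebras of symmetries. These are their full symmetry algebras. Indeed, a nine-dimensional symmetry algebra is isomorphic to $\fa$ by Theorem~\ref{bound}, and the Levi factor of $\fa$ is $\fsl_2$. As $\fsl(3,\R)\not\cong\fsu(1,2)$, the two equations are inequivalent, and so they represent both classes.

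\smallskip\noindent\emph{The case $\alpha=0$.}
For any function $b$, the equation $r(t+b(y)z)^3=\pm1$ has the seven symmetries
\begin{equation}\label{seven}
\pd_x,\quad 2x\pd_x+z\pd_z,\quad x^2\pd_x+xz\pd_z,\quad\phi(y)\pd_z,\quad x\phi(y)\pd_z,\qquad\text{where }\phi''+b\phi=0 .
\end{equation}
If $b$ is constant it also admits $\pd_y$, and if $b=c/y^2$ it also admits $y\pd_y+\frac32z\pd_z$. At a point with $x=z=p=q=0$ the frozen equation is A1, and the graded algebra of these eight fields is the image of $\fk_0$ under \eqref{amp}. The eighth field commutes with $\fsl_2$, so it is a multiple of $\hat W$. Its characteristic polynomial on the solutions $\phi$ is $\mu^2+b$ in the first case and $\mu^2+2\mu+\frac34+c$ in the second. That of $D$ is $\mu^2-\tau\mu-\kappa$. Thus
\[
(\tau,\kappa)\sim(0,-b)\qquad\text{or}\qquad(\tau,\kappa)\sim\big(-2,-\tfrac34-c\big).
\]
The choices $b\in\{0,1,-1\}$ and $c\in\R$ give every class exactly once. Those with $b\equiv0$ are the equation A1, and they are exactly the classes with $3\tau^2+16\kappa=0$. So $\Sigma$ is equivalent to an equation C1.

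Suppose that an equation C1 had nine symmetries. Its eight-dimensional algebra would embed in $\fa=\fk_0\oplus\R E$. By conjugacy of Levi factors, we could assume that its $\fsl_2$ is the standard one. Then $\hat W$ would lie in the centralizer $\langle W,\ y\pd_y+3z\pd_z\rangle$, whose elements act on $\langle Y_1,Z_1\rangle$ with eigenvalues of the form $\mu,3\mu$. This gives $3\tau^2+16\kappa=0$, a contradiction. So C1 has exactly eight symmetries.

The class of $(\tau,\kappa)$ is an invariant of the abstract algebra $\g$, since it describes the action of the radical on the ideal $[\g,\operatorname{rad}\g]=\R^2\otimes U$. The sign in C1 is determined by the type. Hence the equations C1 are pairwise inequivalent.

\smallskip
Finally, the dimension and the fibre together separate the families A, B, C1 and C2.
\end{proof}

\section{Equations with nontrivial isotropy}\label{sec:iso}

Call $L_0$ \emph{regular} if the orbits of $\sym(\Sigma)$ have constant dimension near $L_0$ in $\Sigma$ and near $o$ in $J^1$. On any generic equation the regular points contain a dense open set. Indeed, by Appendix~\ref{appB} the dimension of the algebra of germs of symmetries is lower semicontinuous. It is bounded, so it is locally constant on a dense open set, and there the same reasoning applies to the orbit dimensions.

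\begin{theorem}\label{iso}
Let $\Sigma$ be a generic equation, hyperbolic or elliptic, and let $L_0$ be regular. The isotropy at $L_0$ is nonzero if and only if $\Sigma$ is contact-equivalent to one of the following:
\begin{enumerate}
\item[(i)] a Hessian equation $F(r,s,t)=0$;
\item[(ii)] an equation $r(t+b(y)z)^3=\pm1$, with $b$ an arbitrary smooth function;
\item[(iii)] an equation C2.
\end{enumerate}
\end{theorem}

\begin{proof}
In case (i) a translate of $E$ lies in the isotropy. In case (ii) the seven fields \eqref{seven} preserve $y$, so their orbits have dimension at most six. In case (iii) there are eight symmetries. So these equations have nonzero isotropy.

Conversely, let $\g=\sym(\Sigma)$ have nonzero isotropy. By Theorem~\ref{bound}(b) we may assume $E\notin\gr\g$. By Lemma~\ref{frame}, the only elements of $\fa_0$ vanishing at $L_0$ are the multiples of $E$. So a nonzero element $X$ of the isotropy has leading term in $\fa_1$. We may assume that $\h=\h_\alpha$ and that this leading term is $X_+$.

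\smallskip\noindent\emph{Step 1: the orbit of $L_0$ contains $M$.}
Let $I$ be a $\g$-invariant function on $\Sigma$, extended smoothly to $J^2$. Rescale the identity $XI|_\Sigma=0$ as in the proof of Theorem~\ref{bound}(a). In the limit, $X_+$ annihilates $I|_M$, viewed as a function on $\Sigma^0$. By \eqref{vert}, $I|_M$ is $\h$-invariant and hence constant. By regularity the invariants cut out the orbits, so the orbit of $L_0$ contains $M$. Consequently $\gr_0\g$ projects onto $\h$. It contains an element $X_0+cE$, whose four eigenvalues on $V$ are distinct.

\smallskip\noindent\emph{Step 2: the graded algebra.}
Let $\Pi\subset T_oJ^1$ be the tangent space to the orbit of $o$, so that $\Pi\cap V=\gr_{-1}\g$. The linearization of an element of $\g^0$ annihilates the differentials of all invariants on $J^1$. By regularity its image lies in $\Pi$. Applying this to $X_0+cE$ gives $\dim\gr_{-1}\g\ge3$. Such a subspace of $V$ is not isotropic, so $\pd_z\in\gr\g$.

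If $\gr_{-1}\g=V$, then $\dim\g=8$, and Theorem~\ref{main} gives C1 or C2. Otherwise $\Pi$ is a hyperplane different from $V$. There is then an invariant on $J^1$, vanishing at $o$, whose leading term is a nonzero linear function of $x,y,p,q$. This function is annihilated by $X_+$. Since
\[
X_+x=x^2,\qquad X_+y=xy,\qquad X_+p=z-xp-yq,\qquad X_+q=-\tfrac\alpha2y^2,
\]
we must have $\alpha=0$, and the function is a multiple of $q$. Thus $\gr_{-1}\g=\langle X_-,Y_0,Z_1\rangle$, and taking brackets with $X_+$ gives
\[
\gr\g=\langle X_-,X_0,X_+,Y_0,Y_1,Z_0,Z_1\rangle .
\]
The proof of Lemma~\ref{def} now applies with $\hat W$ omitted, where we choose $\hat Z_1\in\g(1)$ with leading term $Z_1$ and put $\hat Z_0=[\hat X_-,\hat Z_1]$. Equation \eqref{jac} with $\beta=0$ gives $a=0$. So $\g=\fsl_2\ltimes(\R^2\otimes U)$, with abelian ideal $\R^2\otimes U$.

\smallskip\noindent\emph{Step 3: the normal form of $\g$.}
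The generating functions of $\hat Z_0,\hat Z_1,\hat Y_0$ have leading terms $1,x,-q$. Rescale $\theta$ so that $\hat Z_0$ is its Reeb field. The other two generating functions are then independent first integrals of $\hat Z_0$ in involution. By the Carath\'eodory--Jacobi--Lie form of Darboux's theorem, there are contact coordinates in which
\[
\hat Z_0=\pd_z,\qquad\hat Z_1=x\pd_z,\qquad\hat Y_0=y\pd_z .
\]
A contact field commuting with these three has the form $f(x,y)\pd_z$. In particular $\hat Y_1=\phi(x,y)\pd_z$. A contact field whose brackets with these three have that form is $A\pd_x+B\pd_y+(Cz+\psi)\pd_z$, with $A,B,C,\psi$ functions of $x,y$. Its bracket with $f\pd_z$ is $(Af_x+Bf_y-Cf)\pd_z$. The action of $\fsl_2$ on $\hat Z_0,\hat Z_1,\hat Y_0$ therefore gives
\begin{gather*}
\hat X_-=\pd_x+\psi_-\pd_z,\qquad\hat X_0=2x\pd_x+(z+\psi_0)\pd_z,\\
\hat X_+=x^2\pd_x+(xy-\phi)\pd_y+(xz+\psi_+)\pd_z .
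\end{gather*}
Its action on $\hat Y_1$ gives $\phi_x=y$ and $x\phi_x=\phi$, so $\phi=xy$.

Adding a function of $x,y$ to $z$ removes $\psi_-$. The relation $[\hat X_0,\hat X_-]=-2\hat X_-$ then shows that $\psi_0$ depends only on $y$, and adding a function of $y$ to $z$ removes it. The relations $[\hat X_-,\hat X_+]=\hat X_0$ and $[\hat X_0,\hat X_+]=2\hat X_+$ now give $\pd_x\psi_+=0$ and $-\psi_+=2\psi_+$. So $\g$ is the algebra \eqref{seven} with $b=0$.

\smallskip\noindent\emph{Step 4: the normal form of $\Sigma$.}
This algebra preserves the complement of the chart and the set $t=0$. In each fibre of $J^2$ these are light cones, so $M$ avoids them. Where $t\ne0$ the orbits in $J^2$ are six-dimensional, with independent invariants $y$ and $rt^3$. Hence $\Sigma$ is given by $rt^3=g(y)$, and $g\ne0$ because $r=0$ is parabolic. Choose $\bar y(y)$ with $\bar y'=|g|^{1/4}$, and put $z=(\bar y')^{-1/2}\bar z$. Then
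\[
z_{xx}=(\bar y')^{-1/2}\,\bar z_{xx},\qquad z_{yy}=(\bar y')^{3/2}\big(\bar z_{\bar y\bar y}+b(\bar y)\bar z\big)
\]
for some function $b$, and the equation takes the form (ii).
\end{proof}

\section{Concluding remarks}

The results above can be summarized as follows.
\begin{itemize}
\item The bound nine holds, and is attained, for elliptic as well as hyperbolic generic equations.
\item Table~\ref{tab} is a complete list, without repetitions, of the generic equations with eight or nine symmetries.
\item Outside the three classes of Theorem~\ref{iso}, the symmetry algebra acts freely at regular points.
\end{itemize}
Two problems are not settled here.
\begin{enumerate}
\item By Theorem~\ref{iso}, at a regular point an equation with exactly seven symmetries is Hessian with $\dim\h=1$, or is of the form (ii), or has a simply transitive symmetry algebra. In the last case its fibre is one of the surfaces of Proposition~\ref{hom}, but we have not classified these equations.
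\item Lemma~\ref{frame} uses genericity, and our results say nothing about equations of Goursat or parabolic type.
\end{enumerate}

\appendix

\section{A canonical frame along the fibre}\label{appA}

\begin{proof}[Proof of Lemma~\ref{frame}]
Along $M$, complete the characteristic vectors $e_1,e_2$ to a symplectic frame of $V\otimes\C$, with $\sigma(e_1,e_3)=\sigma(e_2,e_4)=1$. Since $e_1e_2$ is conormal to $M$, we have $\sigma(e_2,de_1)=0$, and so
\[
de_1=\vartheta_{11}e_1+\vartheta_{21}e_2+\omega_1e_3,\qquad de_2=\vartheta_{12}e_1+\vartheta_{22}e_2+\omega_2e_4 ,
\]
where $\omega_1,\omega_2$ is a complex coframe on $M$. Differentiating $\sigma(e_2,de_1)=0$ gives $\vartheta_{12}\wedge\omega_1+\vartheta_{21}\wedge\omega_2=0$. Genericity means that $\vartheta_{21}\wedge\omega_1\ne0$ and $\vartheta_{12}\wedge\omega_2\ne0$.

The change $(e_3,e_4)\mapsto(e_3+ce_2,\,e_4+ce_1)$ subtracts $c\omega_1$ from $\vartheta_{21}$. There is thus a unique $c$ for which $\vartheta_{21}=k_2\omega_2$, and then $\vartheta_{12}=k_1\omega_1$, with $k_1k_2\ne0$. Scaling $e_1,e_2$ by $t_1,t_2$, and $e_3,e_4$ by their inverses, replaces $(k_1,k_2)$ by $(k_1t_2/t_1^3,\,k_2t_1/t_2^3)$. So we can make $k_1=k_2=1$, in finitely many ways. Finally, there are unique multiples of $e_1$ and $e_2$ to add to $e_3$ and $e_4$ so that $\vartheta_{11}\wedge\omega_2=\vartheta_{22}\wedge\omega_1=0$.

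There are therefore finitely many normalized frames at $L_0$. The flow of an element of $\h$ vanishing at $L_0$ fixes each of them, so that element is zero.

A quadratic form $A$ is tangent to $M$ exactly when $A(e_1,e_2)=0$ along $M$. If $A=\ell^2$, then on some open subset of $M$ one factor vanishes, say $\ell(e_1)=0$. Differentiating gives $\ell(e_2)=\ell(e_3)=0$, and differentiating $\ell(e_2)=0$ gives $\ell(e_4)=0$. Hence $\ell=0$.
\end{proof}

\section{A symmetry is determined by its Taylor series}\label{appB}

This is the usual finite type argument for weighted jets; compare \cite{Neu}. Let $\mathcal U_k$ be the span of the products of $k$ of the horizontal fields $\pd_x+p\pd_z$, $\pd_y+q\pd_z$, $\pd_p$, $\pd_q$. It is dual to the space of homogeneous polynomials of weight $k$.

By the prolongation formula, $G$ generates a symmetry exactly when, at each $L\in\Sigma$,
\begin{equation}\label{det}
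\mathcal P_LG:=\big(F_rD_x^2+F_sD_xD_y+F_tD_y^2\big)G
\end{equation}
equals a certain linear combination, with smooth coefficients, of $G$ and its first horizontal derivatives. Here $r,s,t$ and the derivatives of $F$ are treated as constants, so that $\mathcal P_L\in\mathcal U_2$. For $\Sigma^0$ the condition is $\mathcal P_LG=0$ for all $L\in M$.

Since $\fa_2=0$, no nonzero homogeneous polynomial of weight four satisfies this last condition. By duality, the operators $A\mathcal P_L$ with $A\in\mathcal U_2$ and $L\in M$ span $\mathcal U_4$. This holds for any small representative of $M$. Choose finitely many points $L$ that suffice, and extend them to local sections of $\Sigma\to J^1$. Apply $\mathcal U_2$ to the corresponding identities \eqref{det}. Near $o$, this expresses every horizontal derivative of $G$ of order four as a linear combination of those of order at most three.

The latter derivatives therefore satisfy a linear system of ordinary differential equations along every horizontal curve. Such curves join $o$ to all nearby points. So if these derivatives vanish at $o$, then $G$ vanishes near $o$.

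\section{The equations with simple symmetry algebra}\label{appC}

\begin{proof}[Proof of Lemma~\ref{simple}]
Let $\mathbb A=\R[j]$ with $j^2=\delta$. Put $\zeta=x+jy$, $n=\zeta\bar\zeta=x^2-\delta y^2$ and $w=z-\frac\delta2jn$. This identifies $\R^3$ with a Hermitian quadric in $\mathbb A^2$. The projective vector fields over $\mathbb A$ tangent to this quadric form its special unitary algebra $\g$. This is $\fsu(1,2)$ when $\mathbb A=\C$, and $\fsl(3,\R)$ when $\mathbb A=\R\oplus\R$. A basis consists of the five fields
\[
\pd_z,\qquad\pd_x-y\pd_z,\qquad\pd_y+x\pd_z,\qquad\delta y\pd_x+x\pd_y,\qquad E=x\pd_x+y\pd_y+2z\pd_z,
\]
which span a subalgebra $\mathfrak b$, together with
\begin{align*}
K_1&=(z-2xy)\pd_x-\tfrac12(3\delta x^2+y^2)\pd_y+\big(\tfrac\delta2xn-yz\big)\pd_z,\\
K_2&=\tfrac12(x^2+3\delta y^2)\pd_x+(z+2xy)\pd_y+\big(xz-\tfrac12yn\big)\pd_z,\\
K_3&=\big(xz-\tfrac12yn\big)\pd_x+\big(yz-\tfrac\delta2xn\big)\pd_y+\big(z^2+\tfrac\delta4n^2\big)\pd_z .
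\end{align*}
Here $K_1,K_2$ are the fields $(aw-\delta j\bar a\zeta^2)\pd_\zeta-\delta j\bar a\zeta w\,\pd_w$ for $a=1,j$, and $K_3=w(\zeta\pd_\zeta+w\pd_w)$.

Let $\mathsf H$ be the Hessian form of $z$, and put $\nu=(\xi,-\delta\eta)$ and $e=(-\eta,\xi)$. Then
\[
(R,S,T)=\frac\delta3\left(\frac{\mathsf H(\nu,\nu)}\rho,\ \frac{\mathsf H(\nu,e)}\rho-\frac12,\ \frac{\mathsf H(e,e)}\rho\right).
\]
The first three fields of $\mathfrak b$ preserve $\xi,\eta,\mathsf H$. The fourth acts on these tensorially and preserves $dx^2-\delta\,dy^2$ and $dx\wedge dy$. The field $E$ scales $(\xi,\eta)$ and preserves $\mathsf H$. So $\mathfrak b$ preserves $R,S,T$. It acts locally simply transitively on the subset $\rho>0$ of $J^1$.

At the point $o'$ with $(x,y,z,p,q)=(0,0,0,1,0)$ we have $(R,S,T)=\frac\delta3(r,s-\frac12,t)$. This map is a similarity, which proves the assertion about the fibres.

Evaluate the generating functions of $K_1+E$, $K_2$, $K_3$ on the surface $z=x+\frac12(rx^2+2sxy+ty^2)$. Up to terms of order three in $(x,y)$, the results are
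\[
-\tfrac32rx^2-(2s-1)xy-\tfrac12ty^2,\qquad\big(\tfrac12-s\big)x^2-txy-\tfrac{3\delta}2y^2,\qquad0 .
\]
These three fields therefore span the stabilizer of $o'$. On the fibre over $o'$, in the coordinates $(R,S,T)$, they act by
\[
-(3R,2S,T),\qquad-(2S,T,1),\qquad0 .
\]
By \eqref{vert} they are tangent to $\Phi_{\varsigma,\gamma}(R,S,T)=0$. So all of $\g$ is tangent to C2 along the fibre over $o'$. The flows of $\mathfrak b$ preserve both $\g$ and the equation. The same is true of $(x,y,z)\mapsto(-x,-y,z)$, and together these maps are transitive on $\rho>0$. Hence $\g$ is tangent to C2 everywhere.
\end{proof}

\end{document}
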